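\documentclass{amsart}
\usepackage{hyperref,enumerate}

\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximal metrics via minimal potentials]{Maximizing the second eigenvalue of the conformal Laplacian via minimal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed Riemannian manifold of dimension $n\ge 3$ whose conformal Laplacian $L_g$ has two or more negative eigenvalues. We give a short proof of a theorem of Gursky and P\'erez-Ayala: the normalized second eigenvalue attains its maximum among generalized conformal metrics, and the square of every maximal conformal factor is a sum of squares of second eigenfunctions. The proof minimizes the $L^{n/2}$-norm over all potentials $V$ for which $L_g+V$ has at most one negative direction. It needs no regularization, no differentiation of eigenvalues, and no spectral theory for singular metrics.
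\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Throughout, $(M^n,g)$ is a closed, connected Riemannian manifold, $n\ge 3$, and $N=\frac{2n}{n-2}$. The conformal Laplacian of $g$ is
\[
L_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)},
\]
and $\nu([g])$ is the number of its negative eigenvalues, counted with multiplicity. By conformal covariance, the second eigenvalue of the conformal Laplacian of the metric $u^{N-2}g$ equals
\begin{equation}\label{minmax}
\lambda_2(u)=\inf_{\substack{\Sigma\subset W^{1,2}\\ \dim\Sigma=2}}\ \max_{\phi\in\Sigma\setminus\{0\}}
\frac{\int_M\big(|\nabla\phi|^2+c_nR_g\phi^2\big)\,dv_g}{\int_M\phi^2u^{N-2}\,dv_g}.
\end{equation}
The right-hand side makes sense, a priori in $[-\infty,\infty)$, for every $u$ in
\[
L^N_{>0}=\{u\in L^N(M):u>0\text{ a.e.}\},
\]
and is then called the second \emph{generalized eigenvalue}. (The definition in \cite{AH,GP} uses only planes $\Sigma$ on which the denominator is positive definite. For $u\in L^N_{>0}$ this is no restriction.) The second \emph{generalized eigenfunctions} are the $W^{1,2}$-solutions of
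\[
L_g\phi=\lambda_2(u)\,u^{N-2}\phi,
\]
and they form a space $E_2(u)$. We study the scale-invariant functional
\begin{equation}\label{F2}
F_2(u)=\lambda_2(u)\left(\int_Mu^N\,dv_g\right)^{\frac2n}=\lambda_2(u)\,\|u^{N-2}\|_{L^{n/2}}.
\end{equation}

The infimum of $F_2$ was investigated by Ammann and Humbert \cite{AH} when $\nu([g])=0$, and by El Sayed \cite{ElSayed} when $\nu([g])=1$. When $\nu([g])\ge2$ the natural problem is to maximize. The following is the main theorem of Gursky and P\'erez-Ayala \cite[Theorem 1.1]{GP}, without their additional hypothesis $0\notin\operatorname{Spec}(L_g)$. Fix any $\mu_0\in(0,1)$ with $\mu_0\le N-2$.

\begin{theorem}\label{MainTheorem}
If $\nu([g])\ge2$, then $F_2$ attains its maximum on $L^N_{>0}$. Every maximizer $\bar u$ is Lipschitz on $M$, hence of class $C^{\mu_0}$, and is smooth on $M\setminus\{\bar u=0\}$. Moreover, for every maximizer there are $\phi^1,\dots,\phi^k\in E_2(\bar u)\cap C^{2,\mu_0}(M)$, with $1\le k\le\dim E_2(\bar u)$, such that
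\begin{equation}\label{squares}
\bar u^2=\sum_{\alpha=1}^k(\phi^\alpha)^2.
\end{equation}
\end{theorem}

The geometric meaning of \eqref{squares} is given by the following alternative, also from \cite{GP}.

\begin{corollary}\label{NodalHarmonic}
Let $\bar u$ and $\Phi=(\phi^1,\dots,\phi^k)$ be as in Theorem \ref{MainTheorem}.
\begin{enumerate}
\item For $k=1$, the function $\phi=\phi^1$ changes sign and solves the Yamabe equation $L_g\phi=\lambda_2(\bar u)|\phi|^{N-2}\phi$.
\item For $k>1$, the quotient $\Phi/\bar u$ is a harmonic map from $(\{\bar u>0\},\bar u^{N-2}g)$ to the round sphere $\mathbb S^{k-1}$.
\end{enumerate}
\end{corollary}

Our purpose is to give a simple proof of Theorem \ref{MainTheorem}. The obstacle to a direct approach is that the limit of a maximizing sequence might vanish on a set of positive measure. For such a weight the eigenvalue problem degenerates, and its first eigenvalue can be $-\infty$ (see \cite{ElSayed}). In \cite{GP} this is prevented by a penalty term $\int u^{-\epsilon}$. That proof develops the spectral theory of weights in $L^N_{>0}$, computes one-sided derivatives of $\lambda_2$, solves the penalized problem, and removes the penalty by estimates uniform in $\epsilon$. The same scheme has recently been carried out on manifolds with boundary \cite{PA}. Humbert, Petrides and Premoselli \cite[Theorem 1.1]{HPP} extended the existence theorem to all negative eigenvalues, to operators with kernel, and to GJMS operators. They work within a general variational theory of generalized eigenvalues, which includes an asymptotic analysis of sequences of generalized eigenfunctions.

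We avoid the weighted problem by moving the weight into the operator. The inequality $\lambda_2(u)\ge-1$ says that $L_g+u^{N-2}$ has at most one negative direction. We therefore minimize $\|V\|_{L^{n/2}}$ among all potentials $V$ for which $L_g+V$ has this property. The zero set of $V$ is irrelevant to this problem, and the constraint is weakly closed, so a minimizer exists at once. One separation argument then produces both the eigenfunctions and the identity \eqref{squares}. That identity bounds the eigenfunctions through the maximum principle, and only at the end do we check that $V>0$ a.e.

\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item No result of \cite{GP} or \cite{HPP} is used. Besides basic functional analysis, the proof relies on the Sobolev and Rellich theorems, regularity for the Poisson equation, and Aronszajn's unique continuation theorem. Unique continuation serves the same purpose in \cite{GP}, where connectedness of $M$ is assumed implicitly.
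\item The argument applies equally to every negative eigenvalue; see Remark \ref{Higher}. Existence in that generality, and without a condition on $\ker L_g$, is due to \cite{HPP}. Our contribution is the proof.
\end{enumerate}
\medskip

The ingredients have precedents. Exchanging a weight for a potential is the familiar Birman--Schwinger principle; for positive conformal eigenvalues, compare the link with Cwikel--Lieb--Rozenblum inequalities in \cite{HPP2}. Grigor'yan, Nadirashvili and Sire \cite[Section 2]{GNS} optimize over bounded potentials under a sign condition on an eigenvalue, using that this condition is weakly closed. For Laplace eigenvalues, the plan of first solving a relaxed problem and then studying its solution goes back to Kokarev \cite{Kokarev}. Vinokurov \cite{Vinokurov} recently combined that plan with Clarke subdifferentials to obtain short existence proofs for Laplace and Steklov eigenvalues. Finally, obtaining a sum of squares from the Hahn--Banach theorem is a device of Nadirashvili \cite{Nadirashvili} and El Soufi--Ilias \cite{EI}. It is applied to potentials in \cite{EM} and to the penalized functional in \cite{GP}. Here the elementary Lemma \ref{Variation} replaces the eigenvalue derivatives that usually accompany it.

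Section \ref{Preliminaries} introduces admissible potentials and recalls the classical facts we need. Section \ref{Variations} gives a condition under which a variation preserves admissibility. In Section \ref{Minimal} we find a minimal potential and derive its Euler--Lagrange equation, and in Section \ref{Estimates} we prove its regularity. Theorem \ref{MainTheorem} and Corollary \ref{NodalHarmonic} are deduced in Section \ref{Conclusion}.

\section{Preliminaries}\label{Preliminaries}

From now on $\nu([g])\ge2$. Integrals are taken with respect to $dv_g$, and over $M$ unless indicated otherwise. If $\phi,\psi\in W^{1,2}$, the Sobolev inequality puts $\phi\psi$ in $L^{N/2}$, the dual of $L^{n/2}$. Thus each $V\in L^{n/2}$ defines a continuous symmetric bilinear form on $W^{1,2}$,
\[
Q_V(\phi,\psi)=\int\Big(\langle\nabla\phi,\nabla\psi\rangle+(c_nR_g+V)\phi\psi\Big).
\]
We write $Q_V(\phi)=Q_V(\phi,\phi)$, and we let $\ker(L_g+V)$ be the space of $\phi\in W^{1,2}$ with $Q_V(\phi,\cdot)=0$. Put $a=1+c_n\max|R_g|$. Then
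\begin{equation}\label{Garding}
\int|\nabla\phi|^2\le Q_V(\phi)+a\int\phi^2\qquad\text{whenever }V\ge0.
\end{equation}
In particular, by Rellich's theorem, $\ker(L_g+V)$ is finite-dimensional when $V\ge0$.

\begin{definition}\label{Admissible}
A potential $V\in L^{n/2}$, of any sign, is \emph{admissible} if there is no two-dimensional subspace of $W^{1,2}$ on which $Q_V$ is negative definite. The set of admissible potentials is denoted by $\A$.
\end{definition}

The constant $a$ is admissible, and the assumption $\nu([g])\ge2$ says that $0\notin\A$. For $u\in L^N_{>0}$ and $t\in\mathbb R$, the maximum in \eqref{minmax} is less than $-t$ exactly when $Q_{tu^{N-2}}$ is negative definite on $\Sigma$. Hence
\begin{equation}\label{dictionary}
\lambda_2(u)\ge-t\quad\Longleftrightarrow\quad t\,u^{N-2}\in\A.
\end{equation}
This is all we need to know about generalized eigenvalues.

We use two classical facts about elliptic equations. The first is interior regularity \cite{GT}: a function $\phi\in W^{1,2}$ is of class $C^1$ if $\Delta_g\phi$ is bounded, and is locally $C^{j+2,\mu}$ on any open set where $\Delta_g\phi$ is locally $C^{j,\mu}$, for $j\ge0$ and $0<\mu<1$. The second is unique continuation.

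\begin{lemma}\label{UC}
If $W\in L^\infty$ and $\phi\in C^2(M)$ is a nontrivial solution of $\Delta_g\phi=W\phi$, then $Z=\{\phi=0\}$ has measure zero.
\end{lemma}

\begin{proof}
Aronszajn's theorem \cite{Aronszajn} states that such a $\phi$ has no zero of infinite order: at no point $x$ does $I(r)=\int_{B_r(x)}\phi^2$ satisfy $I(r)=O(r^j)$ as $r\to0$ for all $j$. We recall the standard reduction to this statement (see \cite{FG}).

If $Z$ has positive measure, let $x$ be one of its density points. Take a cut-off function $0\le\eta\le1$ supported in $B_{2r}(x)$, with $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le2/r$. The equation gives $\int|\nabla(\eta\phi)|^2=\int(|\nabla\eta|^2-W\eta^2)\phi^2$. By the H\"older and Sobolev inequalities,
\[
I(r)\le\operatorname{Vol}(B_r(x)\setminus Z)^{\frac2n}\,\|\eta\phi\|_{L^N}^2\le o(r^2)\cdot Cr^{-2}I(2r).
\]
So for each $j$ we have $I(r)\le2^{-j}I(2r)$ for all small $r$. Iterating gives $I(r)=O(r^j)$, a contradiction.
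\end{proof}

\section{Admissible Variations}\label{Variations}

To know that a small variation of a potential stays admissible, it suffices to look at the kernel.

\begin{lemma}\label{Variation}
Let $V\in\A$ be nonnegative. Suppose $h\in L^\infty$ satisfies $\int h\phi^2>0$ for every nonzero $\phi\in\ker(L_g+V)$. Then $V+th\in\A$ for all small $t>0$.
\end{lemma}

\begin{proof}
Let $S$ be a subspace of largest dimension on which $Q_V$ is negative definite, so that $\dim S\le1$. Let $H$ be its $Q_V$-orthogonal complement. Then $H$ is closed, $W^{1,2}=S\oplus H$, and $Q_V\ge0$ on $H$ by the maximality of $S$. If $\phi\in H$ and $Q_V(\phi)=0$, then by the Cauchy--Schwarz inequality $\phi$ is $Q_V$-orthogonal to $H$. It is also $Q_V$-orthogonal to $S$, and so $\phi\in\ker(L_g+V)$.

Every two-dimensional subspace meets $H$ nontrivially, so it is enough to show that $Q_{V+th}\ge0$ on $H$ for all small $t>0$. If this fails, there are $t_i\searrow0$ and $\phi_i\in H$ with $\int\phi_i^2=1$ and
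\begin{equation}\label{squeeze}
0\le Q_V(\phi_i)<-t_i\int h\phi_i^2.
\end{equation}
Thus $Q_V(\phi_i)\to0$ and $\int h\phi_i^2<0$. By \eqref{Garding}, a subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $\phi\in H$, with $\int\phi^2=1$ and $\int h\phi^2\le0$. On $H$ the form $Q_V$ is continuous and nonnegative, hence convex and weakly lower semicontinuous. Therefore $Q_V(\phi)=0$, and $\phi\in\ker(L_g+V)$. This contradicts the assumption on $h$.
\end{proof}

\section{Minimal Potentials}\label{Minimal}

Set
\[
m=\inf_{V\in\A}\|V\|_{L^{n/2}},
\]
and call $V\in\A$ \emph{minimal} if $\|V\|_{L^{n/2}}=m$.

\begin{proposition}\label{Existence}
A minimal potential exists. Every minimal potential is nonnegative and not identically zero.
\end{proposition}

\begin{proof}
Since $L^{n/2}$ is reflexive, some minimizing sequence $V_i\in\A$ has a weak limit $V$, and $\|V\|_{L^{n/2}}\le m$. Weak convergence gives $Q_{V_i}(\phi,\psi)\to Q_V(\phi,\psi)$ for all $\phi,\psi\in W^{1,2}$. If $Q_V$ were negative definite on a two-dimensional subspace, the same would hold for $Q_{V_i}$ with $i$ large, because negative definite matrices form an open set. Hence $V\in\A$, and $V$ is minimal.

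If $V$ is any minimal potential, then $V^+=\max\{V,0\}$ is admissible, since $Q_{V^+}\ge Q_V$. Minimality forces $V=V^+$. Finally, $V\not\equiv0$ because $0\notin\A$.
\end{proof}

Each minimal potential can thus be written as $V=u^{N-2}$, with $u\in L^N$ nonnegative and not identically zero. Note that $V^{\frac n2-1}=u^2$.

\begin{proposition}\label{Euler}
If $V=u^{N-2}$ is minimal, then there are linearly independent functions $\phi^1,\dots,\phi^k\in\ker(L_g+V)$, $k\ge1$, such that
\begin{equation}\label{EL}
u^2=\sum_{\alpha=1}^k(\phi^\alpha)^2\qquad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Let $E=\ker(L_g+V)$, and let $K\subset L^1$ be the convex hull of
\[
\Big\{\phi^2:\phi\in E,\ \int\phi^2=1\Big\}.
\]
This set is compact and lies in a finite-dimensional space, so $K$ is compact too. We claim that $f=u^2/\int u^2$ belongs to $K$.

If not, the Hahn--Banach theorem gives $h\in L^\infty$ and $c\in\mathbb R$ such that $\int hf<c<\int hw$ for all $w\in K$. (If $K$ is empty, take $h=0$ and $c=1$.) Since $f$ and all elements of $K$ have integral one, after replacing $h$ by $h-c$ we have
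\[
\int hu^2<0,\qquad\text{and}\qquad\int h\phi^2>0\quad\text{for all }\phi\in E\setminus\{0\}.
\]
By Lemma \ref{Variation}, $V+th\in\A$ for small $t>0$. But dominated convergence gives
\[
\frac{d}{dt}\Big|_{t=0}\int|V+th|^{\frac n2}=\frac n2\int hu^2<0,
\]
contradicting the minimality of $V$. This proves the claim.

Consequently $u^2$ is a finite sum of squares of elements of $E$. In a basis $\{e_i\}$ of $E$ this reads $u^2=\sum A_{ij}e_ie_j$, where $A$ is a nonzero, symmetric, positive semidefinite matrix. Diagonalizing $A$ gives \eqref{EL} with $k=\operatorname{rank}A$.
\end{proof}

\section{Estimates}\label{Estimates}

By \eqref{EL}, the potential is large wherever some $|\phi^\alpha|$ is large. This is why the critical exponent causes no trouble.

\begin{proposition}\label{Regularity}
In the setting of Proposition \ref{Euler}, each $\phi^\alpha$ belongs to $C^{2,\mu_0}(M)$. The function $u$ is Lipschitz, is smooth on $\{u>0\}$, and belongs to $L^N_{>0}$.
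\end{proposition}

\begin{proof}
Let $\phi$ be one of the functions $\pm\phi^\alpha$, and put $b=a^{1/(N-2)}$ and $w=(\phi-b)^+$. Almost everywhere on $\{w>0\}$ we have $u\ge\phi>b$, and hence $c_nR_g+V\ge1$. Therefore
\[
0=Q_V(\phi,w)=\int|\nabla w|^2+\int(c_nR_g+V)\phi w\ge\int w^2.
\]
So $w=0$, which shows that $|\phi^\alpha|\le b$ for every $\alpha$.

The map $\Phi=(\phi^1,\dots,\phi^k)$ is thus a bounded weak solution of
\begin{equation}\label{system}
\Delta_g\Phi=\big(c_nR_g+|\Phi|^{N-2}\big)\Phi.
\end{equation}
It follows that $\Phi\in C^1$. We identify $u$ with its representative $|\Phi|$, which is Lipschitz. The right-hand side of \eqref{system} is then in $C^{\mu_0}$, so $\Phi\in C^{2,\mu_0}$. On $\{u>0\}$ the right-hand side is a smooth function of $(x,\Phi)$, and repeated use of interior regularity shows that $\Phi$ and $u$ are smooth there. Lastly, $\{u=0\}$ is contained in $\{\phi^1=0\}$, which has measure zero by Lemma \ref{UC}.
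\end{proof}

\section{Returning to the Eigenvalue Functional}\label{Conclusion}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $u\in L^N_{>0}$. Since $0\notin\A$, \eqref{dictionary} gives $\lambda_2(u)<0$. If $\lambda_2(u)$ is finite, \eqref{dictionary} also shows that $V_u=-\lambda_2(u)u^{N-2}$ is admissible, so
\begin{equation}\label{upper}
F_2(u)=-\|V_u\|_{L^{n/2}}\le-m.
\end{equation}
The bound $F_2(u)\le-m$ is trivial if $\lambda_2(u)=-\infty$.

By Proposition \ref{Existence} there is a minimal potential $u_0^{N-2}$, and $u_0\in L^N_{>0}$ by Proposition \ref{Regularity}. Now \eqref{dictionary} gives $\lambda_2(u_0)\ge-1$, that is, $F_2(u_0)\ge-m$. Hence $u_0$ is a maximizer, and the maximum is $-m$.

Let $\bar u$ be any maximizer. Multiplying $\bar u$ by a positive constant changes neither $F_2(\bar u)$ nor $E_2(\bar u)$, and the $\phi^\alpha$ can be multiplied by the same constant. We may therefore assume $\lambda_2(\bar u)=-1$. Then equality in \eqref{upper} says that $V=\bar u^{N-2}$ is minimal, and $\ker(L_g+V)=E_2(\bar u)$ by definition. Propositions \ref{Euler} and \ref{Regularity} give all the remaining assertions.
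\end{proof}

\begin{proof}[Proof of Corollary \ref{NodalHarmonic}]
If $k=1$, then $\bar u=|\phi|$, which gives the equation. Let $V=V_{\bar u}$, a bounded minimal potential. If $\phi$ did not change sign, it would be a first eigenfunction of $L_g+V$, with eigenvalue zero. The first eigenvalue is simple, so for some $\delta>0$ we would have $Q_V(\psi)\ge\delta\int\psi^2$ whenever $\int\psi\phi=0$. Then $(1-t)V\in\A$ for small $t>0$, contradicting minimality.

If $k>1$, put $U=\Phi/\bar u$ and $\bar g=\bar u^{N-2}g$ on $\{\bar u>0\}$. Then $|U|=1$ and
\[
\bar u^N\Delta_{\bar g}U=\operatorname{div}_g(\bar u^2\nabla U)=\bar u\,\Delta_g\Phi-\Phi\,\Delta_g\bar u.
\]
Both terms on the right are scalar multiples of $U$. Thus $\Delta_{\bar g}U$ is normal to the sphere, which is the harmonic map equation.
\end{proof}

\begin{remark}\label{Higher}
Let $1\le\ell\le\nu([g])$. Replace two-dimensional subspaces by $\ell$-dimensional ones throughout, so that $\dim S\le\ell-1$ in the proof of Lemma \ref{Variation}. With no other change, the argument proves Theorem \ref{MainTheorem} for the $\ell$-th eigenvalue.
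\end{remark}

\end{document}
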